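# Three two-component particles with contact interactions: the energy spectrum to all orders at large angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical particles of mass $m$ interact with a third one of mass $m_1$ through a zero-range potential of positive scattering length. A quantization rule for the bound states of angular momentum $L$ is proved to all orders in $(L+1/2)^{-2}$. It is uniform in the energy up to and including the atom–dimer threshold, in the mass ratio up to the Efimov value, and in the three-body parameter $b$. The first two terms are given explicitly, including the non-adiabatic correction. They yield the number of bound states and the critical line in the plane of $m/m_1$ and $b$.

## I. Introduction

### Motivation

The heavy–heavy–light system is the basic few-body problem of two-species quantum gases. For positive scattering length it binds even below the Efimov mass ratio, and the number of these trimers grows with $L$. A calculation made sector by sector cannot give the general law of this spectrum.

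### Problem

Consider a sector with $L\ge1$ and parity $(-)^L$. The identical particles are fermions for odd $L$ and mutually non-interacting bosons for even $L$. Near the triple-collision point the wave function is governed by an exponent $\gamma$, which decreases with $m/m_1$ and equals $1$, $1/2$ and $0$ at $\mu_r$, $\mu_e$ and $\mu_c$. For $0\le\gamma<1$ the Hamiltonian depends on a three-body parameter $b$. For $\gamma\ge1$ we put $b=0$.

### Former results

Kartavtsev and Malykh introduced $b$ in [2]. In [1] they computed the energies and the "phase diagrams" numerically for $L\le5$, and interpreted them by a Coulomb model with a fitted energy shift. For $b=0$ they had earlier obtained the leading large-$L$ behaviour from a one-channel quasi-classical approximation, without error estimates [3]. Further numerical results are in [4], and the Born–Oppenheimer limit in the Efimov regime is discussed in [5].

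Rigorous work has dealt with self-adjointness [6], with finiteness and existence of the discrete spectrum for $b=0$ [7], and with non-binding conditions [7, 8]. The recent analysis [9] assumes the Born–Oppenheimer approximation.

### Goal

The aim is to determine the bound spectrum of the full coupled-channel problem for all large $L$, all $m/m_1\le\mu_c$ and all $b$, with proved error bounds. The two main tools are adapted from known methods: adiabatic elimination to all orders [10], and transformation to a comparison equation [11, 12].

### A. Hyper-radial equations

We use the variables of [1]: the hyper-radius $\rho$, the hyper-angle $\alpha$, and $\sin\omega=m/(m+m_1)$. The scattering length is $a=1$, and the threshold is $E=-1$. The $(2L+1)$-fold degeneracy is not counted.

Let $\mathcal H$ be the space of hyper-angular functions of the sector, and let $G_\infty=-\Delta_{S^5}+4\ge(L+2)^2$. For $\Lambda>-(L+2)^2$ define $\varphi$ by

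$$\varphi''=\Big[\frac{L(L+1)}{\sin^2\alpha}+\Lambda\Big]\varphi,\qquad \varphi(0)=0,\quad\varphi(\pi/2)=1 .$$

Let $\Phi_\Lambda$ be the (anti)symmetrization of $\varphi Y_{L0}/\sin2\alpha$. With a suitable constant normalization, Green's formula gives

$$\langle\Phi_\Lambda,\Phi_{\Lambda'}\rangle=\frac{F(\Lambda)-F(\Lambda')}{\Lambda-\Lambda'},\qquad F(\Lambda)=\varphi'(\pi/2)-\frac{\varphi(\omega)}{\sin\omega\cos\omega}.\tag{1.1}$$

The hyper-angular operator $G(\rho)$ with the zero-range boundary condition has the usual Kreĭn form. For $\Phi=\Phi^{\rm reg}+c\,\Phi_\Lambda$, with $\Phi^{\rm reg}$ in the form domain of $G_\infty$,

$$(G(\rho)+\Lambda)[\Phi]=(G_\infty+\Lambda)[\Phi^{\rm reg}]+(F(\Lambda)-\rho)|c|^2 .\tag{1.2}$$

Its lowest eigenvalue $\gamma_1^2(\rho)$ solves $F(-\gamma_1^2)=\rho$, which is the transcendental equation of [1]. By min–max, the other eigenvalues are at least $(L+2)^2$. Write $\gamma_1^2=\gamma^2+q\rho+O(\rho^2)$. Then $q=-|c(e)|^2<0$, where $e$ is the normalized ground state of $G(0)$.

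For $\Psi=\rho^{-5/2}\mathbf f(\rho)$, with $\mathbf f(\rho)\in\mathcal H$, the Hamiltonian acts as

$$H=-\frac{d^2}{d\rho^2}+\frac{G(\rho)-1/4}{\rho^2}.\tag{1.3}$$

## II. Boundary conditions for the Coulomb problem

The most singular part of (1.3) is $-d^2/d\rho^2+(\gamma^2-\frac14)/\rho^2+q/\rho$. For $\gamma<1$ the boundary conditions of [1] can be written as

$$f\sim\begin{cases}\rho^{1/2-\gamma}\big(1+\frac{q\rho}{1-2\gamma}\big)+\tau\rho^{1/2+\gamma}, & \tau=-\operatorname{sgn}(b)|b|^{-2\gamma}\quad(\gamma\ne0,\tfrac12),\\ \rho^{1/2}(\tau-\ln\rho), & \tau=\ln b\quad(\gamma=0),\\ 1+q\rho\ln\rho+\tau\rho, & \tau=-1/b\quad(\gamma=\tfrac12).\end{cases}\tag{2.1}$$

The value $b=0$ means $\tau=+\infty$, the Friedrichs extension. These are all the self-adjoint realizations [13]. For finite $\tau$ their quadratic forms extend the Friedrichs form by one dimension, and they increase with $\tau$.

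At energy $-q^2/4\nu^2$ the decaying solution is the Whittaker function $W_{\nu,\gamma}(|q|\rho/\nu)$. It satisfies (2.1) with $\tau=T(\nu)$, where, in the same three cases,

$$T(\nu)=\begin{cases}\Big(\dfrac{|q|}{\nu}\Big)^{2\gamma}\dfrac{\Gamma(-2\gamma)\,\Gamma(\frac12+\gamma-\nu)}{\Gamma(2\gamma)\,\Gamma(\frac12-\gamma-\nu)},\\[2mm] -\ln\frac{|q|}{\nu}-\psi(\tfrac12-\nu)-2\gamma_C,\\[1mm] -|q|\big[\frac1{2\nu}+\ln\frac{|q|}{\nu}+\psi(1-\nu)+2\gamma_C-1\big].\end{cases}\tag{2.2}$$

Here $\psi$ is the digamma function and $\gamma_C$ is Euler's constant.

The function $T$ increases from $-\infty$ to $+\infty$ on $(0,\frac12+\gamma)$ and between consecutive poles $n+\frac12+\gamma$. Denote the roots of $T(\nu)=\tau(b)$ by $\nu_0(b)<\nu_1(b)<\dots$. For $b=0$ and any $\gamma\geq0$, put $\nu_n(0)=n+\frac12+\gamma$.

## III. Self-adjoint Hamiltonian

Write $\mathbf f=f_1e+\mathbf f_\perp$ with $\mathbf f_\perp\perp e$. Define the form of $H_b$ as the sum of three parts:

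1. the Coulomb form of $f_1$ with the condition (2.1);
2. the closed form $\int(\|\mathbf f_\perp'\|^2+\rho^{-2}(G(0)-\frac14)[\mathbf f_\perp])\,d\rho$;
3. the coupling $-\int\rho^{-1}\big(|c(\mathbf f_\perp)|^2+2\operatorname{Re}\overline{c(e)f_1}\,c(\mathbf f_\perp)\big)d\rho$.

By (1.2), $F(\Lambda)|c|^2\le G(0)+\Lambda$, and $F\sim\sqrt\Lambda$ for large $\Lambda$. Take $\Lambda$ fixed for small $\rho$ and equal to a large multiple of $\rho^2$ elsewhere. This shows that the first coupling term has relative form bound zero.

The second coupling term is at most $C\|f_1\|$ times the square root of part 2, so it too has relative bound zero. Hence $H_b$ is self-adjoint and bounded below.

In [1] the condition is imposed on the projection onto the ground state of $G(\rho)$. That projection differs from $f_1$ by $o(\rho^{1/2+\gamma})$, so the two conditions coincide.

By min–max, the levels $E_0\le E_1\le\dots$ satisfy

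$$E_n(\tau)\ \text{is non-decreasing in }\tau,\qquad E_{n-1}(+\infty)\le E_n(\tau)\le E_n(+\infty).\tag{3.1}$$

The same holds if $\rho$ is restricted to a finite interval with a Dirichlet or Neumann wall.

## IV. Bound-state energies

### A. Quantization rule

Put

$$l=L+\tfrac12,\qquad h=1/l,\qquad\beta=l\cos\omega,\qquad\epsilon=|E|^{-1/2}.$$

Appendix A shows that $g(\lambda):=hF(l^2\lambda)\sim g_0+h^2g_1+\dots$, where, with $k=\sqrt{1+\lambda}$,

$$g_0=k-\frac{e^{-\beta k}}\beta,\qquad g_1=\frac{2-k^2}{8k^3}(1+e^{-\beta k})+e^{-\beta k}\Big[\frac{\beta^2}6\Big(k+\frac1k\Big)-\frac\beta2+\frac\beta{4k^2}\Big].\tag{4.1}$$

For $x\ge0$ let $\lambda$ solve $g_0(\lambda)=\epsilon x$, and define

$$U_0(x)=x^2-\lambda,\qquad U_1(x)=\frac{g_1}{g_0'}+\frac{g_0^2}{6g_0'^2}\,(S-U_0S'),\qquad S=\frac{g_0'''}{g_0'}-\frac32\Big(\frac{g_0''}{g_0'}\Big)^2.\tag{4.2}$$

Primes here denote $d/d\lambda$. The term with $S$ is the diagonal correction, and the term with $S'$ is non-adiabatic.

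Let $u_0=e^{-u_0}$, $u_b=1+e^{-u_b}$ and $\beta_b^2=u_b^2-1$. Let $\Pi$ be the set of $(\epsilon,\beta)$ with $0\le\epsilon\le1$, $\beta\ge u_0$ and $\min U_0\le0$. It is compact, and on it $U_0$ has exactly two zeros $0\le x_-\le x_+$ (Appendix A).

Given a number $\eta$, define

$$b^*=b\,[1+(\gamma^2-\tfrac14)\eta]\quad(\gamma\ne\tfrac12),\qquad \frac1{b^*}=\frac1b+\frac{q\eta}2\quad(\gamma=\tfrac12).\tag{4.3}$$

**Theorem.** *There are functions $\sigma_j(\epsilon,\beta)$ and $\eta_j(\epsilon,\beta)$, real-analytic near $\Pi$, with the following property. For every $K\ge1$ there are constants $C_K$ and $L_K$ such that, for all $L\ge L_K$, $m/m_1\le\mu_c$, $b$ and $E\le-1$, the number $N(E)$ of levels below $E$ is as follows.*

*If $\min U_0>h$, then $N(E)=0$. Otherwise*

$$N(E)=\#\{n\ge0:\ \nu_n(b^*)<\nu\}\tag{4.4}$$

*for some numbers $\nu$ and $\eta$ satisfying*

$$\Big|\nu-l\sum_{j=0}^{K-1}h^{2j}\sigma_j\Big|\le C_K\,\epsilon\,h^{2K-1},\qquad\Big|\eta-\sum_{j=1}^{K}h^{2j}\eta_j\Big|\le C_Kh^{2K+2}.\tag{4.5}$$

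*With $D=x\,d/dx$, the first coefficients are*

$$\sigma_0=-\frac1{2\pi i}\oint\sqrt{U_0}\,\frac{dx}x,\qquad\sigma_1=-\frac1{2\pi i}\oint\Big[\frac{U_1}{2\sqrt{U_0}}+\frac{D^2U_0}{48\,U_0^{3/2}}\Big]\frac{dx}x .\tag{4.6}$$

*The contour encircles $[0,x_+]$ counterclockwise, and $\sqrt{U_0}>0$ to the right of $x_+$.*

Since $N$ jumps at each level, $E_n$ satisfies $\nu=\nu_n(b^*)$ with $\nu$ and $\eta$ as in (4.5). Thus the Coulomb model becomes exact to all orders once its principal quantum number is replaced by $\nu$ and $b$ by $b^*$. The higher coefficients follow from the recursions in Appendices B and C.

On $\Pi$ one has

$$\sigma_0=\sqrt{U_0(0)}+\frac1\pi\int_{x_-}^{x_+}\sqrt{-U_0}\,\frac{dx}x,\qquad\frac{\partial\sigma_0}{\partial\epsilon}=\frac1{2\pi}\int_{x_-}^{x_+}\frac{dx}{g_0'\sqrt{-U_0}}\ge\text{const}>0.\tag{4.7}$$

For $b=0$ the leading order is therefore the rule proposed in [3].

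### B. Proof of the theorem

Fix an integer $J\ge K$ and put $\varkappa=h^{2J+2}$. All constants below are independent of $L$, $m/m_1$, $b$ and $E$.

**Step 1. Reduction to a finite interval.** Put $r=h\rho$, $x=r/\epsilon$, $\mathbf f=\rho^{1/2}\mathbf u$ and $M(r)=h^2G(lr)$. On $\mathbf u$,

$$H-E=(\epsilon x)^{-2}\big[-h^2D^2+M(\epsilon x)+x^2\big],\tag{4.8}$$

and the squared norm is proportional to $\int\|\mathbf u\|^2x\,dx$.

Let $v(r)$ and $\chi(r)$ be the lowest eigenvalue and normalized eigenvector of $M(r)$. Then $v(0)=h^2\gamma^2$ and $v'(0)=hq$, and the other eigenvalues exceed $1$.

By Appendix A there are no bound states for $\beta\ge1$. For $\beta\le1$ we have $x^2+v(\epsilon x)=U_0+O(h^2)$ on bounded intervals, and there is a constant $X$ with

$$x^2+v(\epsilon x)\ge\tfrac12\qquad(x\ge X,\ \epsilon\le1).\tag{4.9}$$

If $\min U_0>h$, then $\gamma>1$, so $b=0$ and (4.8) is non-negative. This proves the first assertion. In the remaining case the distance of $(\epsilon,\beta)$ from $\Pi$ tends to zero with $h$.

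Place a wall at $r=X+3$. By (4.9) the exterior Neumann operator is at least $-1$. So $N(E)$ lies between the counts for the interior Dirichlet and Neumann operators. It suffices to treat these two, and the argument is the same for both.

For them we allow $\epsilon$ to range over the interval $\mathcal I$ defined by $\epsilon\le1+\delta$ and $\min_{x\le X+2}U_0\le\delta$, with $\delta$ small and fixed. Inside the wall, (4.9) then holds with $\frac14$ in place of $\frac12$.

**Step 2. Approximate solutions.** Appendices B and C construct a number $\sigma$, a function $\phi$, and vector functions $\mathbf A$ and $\mathbf B$. They are analytic and uniformly bounded near $0\le x\le X+2$ and $\epsilon\in\mathcal I$. Put

$$z=xe^{\phi},\quad\nu=\sigma/h,\quad Y=(1+D\phi)^{-1/2}z^{-1/2}W_{\nu,\gamma}(2z/h),\quad\mathbf u=\mathbf AY+\mathbf B\,hDY.$$

The construction gives the following properties.

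- (a) $h^2D^2Y=\tilde UY$, where $\tilde U=x^2+v(\epsilon x)+O(h^2x^2)$.
- (b) $\|[-h^2D^2+M+x^2]\mathbf u\|\le C\varkappa x^2(|Y|+|hDY|)$.
- (c) $\langle\chi,\mathbf u\rangle=(1+O(h^2))Y$. Moreover $\langle e,\mathbf A\rangle-1$ and $\langle e,\mathbf B\rangle$ are $O(x^2)$, while the components of $\mathbf A$ and $\mathbf B$ orthogonal to $e$ are $O(x)$ in form norm.
- (d) $\sigma$ and $\phi$ vanish at $\epsilon=0$ and have expansions in $h^2$ up to $O(\epsilon\varkappa)$. The expansion of $\sigma$ begins with (4.6).

For $\gamma<1$ we now find the boundary condition satisfied by $\mathbf u$. By (c), the component $\mathbf f_\perp$ has finite energy near $\rho=0$, and $f_1$ has the same boundary values as $\rho^{1/2}Y$. Write

$$\zeta=2z/h=\zeta_1\rho\,(1+s\rho+\dots),\qquad s=h\phi'(0)/\epsilon .$$

Then $\rho^{1/2}Y$ is proportional to $(d\zeta/d\rho)^{-1/2}W_{\nu,\gamma}(\zeta)$. By (a), this function solves the Coulomb equation up to a bounded potential. Comparing the coefficients of $1/\rho$ gives the exact relation $q=-\nu\zeta_1+2s(\gamma^2-\frac14)$, that is,

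$$\zeta_1=\frac{|q|}\nu\,[1+(\gamma^2-\tfrac14)\eta],\qquad\eta:=\frac{2s}{|q|}=\frac{2h^2\phi'(0)}{\epsilon\,|v'(0)|}.$$

By (d), $\eta$ has an expansion of the form (4.5), which defines the $\eta_j$.

The small-argument expansion of $W_{\nu,\gamma}$ shows that $\mathbf u$ satisfies (2.1) with a parameter $\hat\tau(\epsilon)$. In the three cases it equals

$$[1+(\gamma^2-\tfrac14)\eta]^{2\gamma}\,T(\nu),\qquad T(\nu)-\ln(1-\eta/4),\qquad T(\nu)-s .$$

In every case, $\tau(b)<\hat\tau$ is equivalent to $\tau(b^*)<T(\nu)$.

For $\gamma\ge1$ we use $\mathbf u$ only when $\nu=n+\frac12+\gamma$. Then $Y=O(x^\gamma)$ and $\hat\tau=+\infty$.

Cut $\mathbf u$ off smoothly on $[X+1,X+2]$. For $x\ge X$ we have $\tilde U\geq\frac18$, and the Whittaker function is the decaying solution. The cut-off error is therefore $O(e^{-{\rm const}/h})$ relative to the norm of $Y$.

Since $\tilde U$ is bounded, (a) also gives $\int|hDY|^2x\,dx\le C\int|Y|^2x\,dx$. From (b), (c) and (4.8) we obtain $\|(H-E)\mathbf f\|\le C\varkappa|E|\,\|\mathbf f\|$. Hence

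$$\text{the operator with }\tau=\hat\tau(\epsilon)\text{ has an eigenvalue }-\epsilon^{-2}(1+O(\varkappa)).\tag{4.10}$$

**Step 3. The case $b=0$.** We first bound the count from above. Up to a positive factor and a non-negative boundary term, the form of $H-E$ is

$$\int\big(h^2\|D\mathbf u\|^2+(M+x^2)[\mathbf u]\big)\frac{dx}x .$$

Take a partition of unity $\theta_1^2+\theta_2^2=1$ that varies only on $[X,X+1]$, with $\theta_1=1$ near zero. The localization error is $O(h^2)$ and is supported on that interval. By (4.9), the outer piece is non-negative even after its share of the error is subtracted.

In the inner piece write $\theta_1\mathbf u=Z\chi+\mathbf w$ with $\mathbf w\perp\chi$. Then

$$h^2\|D(\theta_1\mathbf u)\|^2\ge h^2|DZ-\langle D\chi,\mathbf w\rangle|^2\ge h_1^2|DZ|^2-\|\mathbf w\|^2,\qquad h_1^2=h^2(1-Ch^2).$$

The last term is absorbed by $M[\mathbf w]\ge\|\mathbf w\|^2$.

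Now substitute $Z=(1+D\phi)^{-1/2}y(z)$. By (C3), the form is bounded below by

$$\int_0^\infty\Big(h_1^2|zy'|^2+\big[z^2-2(\sigma+Ch^2)z+h^2\gamma^2\big]|y|^2\Big)\frac{dz}z .$$

This is a Coulomb form. Its number of negative eigenvalues is the number of $n\ge0$ with $h_1(n+\frac12)+h\gamma<\sigma+Ch^2$. Therefore

$$N(E)\le\#\{n\geq0:\ n+\tfrac12+\gamma<\nu(\epsilon)+Ch\}.\tag{4.11}$$

By (4.7) and (d), $d\nu/d\epsilon$ is bounded above and below by positive multiples of $l$. At the left end of $\mathcal I$ one has $\nu\le\gamma+O(h)$. Indeed, either $\epsilon=0$ there, or $U_0>0$ and so the polynomial in (C1) has no positive zero.

The roots $\epsilon_n$ of $\nu(\epsilon)=n+\frac12+\gamma$ thus start from $n=0$ and are spaced by amounts of order $h$. By (4.10) each root gives an eigenvalue, and these eigenvalues are distinct. Applying (4.11) midway between the roots shows that there are no others. Hence

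$$|E_n(+\infty)|^{-1/2}=\epsilon_n(1+O(\varkappa)).\tag{4.12}$$

**Step 4. Arbitrary $b$.** Let $\hat N(\epsilon)$ denote the right side of (4.4) evaluated at $\nu(\epsilon)$ and $\eta(\epsilon)$. We claim that

$$\hat N(\epsilon^-)\le N(E)\le\hat N(\epsilon^+)\quad\text{for some }\epsilon^\pm=\epsilon(1+O(\varkappa)).\tag{4.13}$$

For $b=0$ this is (4.12). Let $\gamma<1$ and put $\epsilon_{-1}=0$. On $(\epsilon_{n-1},\epsilon_n)$ the number $\hat N$ equals $n+1$ if $\tau<\hat\tau$, and $n$ otherwise.

Call a point of this interval *good* if its relative distance from both ends exceeds a large multiple of $\varkappa$. At a good point, (3.1) and (4.12) show that the eigenvalue in (4.10) is $E_n(\hat\tau)$. Choose good points $\epsilon^-<\epsilon<\epsilon^+$ whose relative distances from $\epsilon$ are also large bounded multiples of $\varkappa$.

Suppose $\epsilon^-\in(\epsilon_{n-1},\epsilon_n)$. Then $E_{n-1}(\tau)\le E_{n-1}(+\infty)<E$, so $N(E)\geq n$. If in addition $\tau<\hat\tau(\epsilon^-)$, then $E_n(\tau)\le E_n(\hat\tau(\epsilon^-))<E$, so $N(E)\geq n+1$.

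Suppose $\epsilon^+\in(\epsilon_{n-1},\epsilon_n)$. Then $E_{n+1}(\tau)\ge E_n(+\infty)>E$, so $N(E)\le n+1$. If in addition $\tau\ge\hat\tau(\epsilon^+)$, then $E_n(\tau)\ge E_n(\hat\tau(\epsilon^+))>E$, so $N(E)\le n$. This proves (4.13).

By (d), the pairs $(\nu,\eta)$ at $\epsilon^\pm$ lie in the rectangle (4.5). Along a segment joining them the right side of (4.4) changes by unit steps, so it takes the value $N(E)$. ∎

### C. Low-lying levels

For $\gamma<1$, the equation $g(-h^2\gamma^2)=0$ and (4.1) give

$$\beta=u_0+h^2u_1+O(h^4),\qquad u_1=u_0\Big[\frac{\gamma^2}2-\frac18+\frac{u_0^2}{1+u_0}\Big(\frac14-\frac{u_0}3\Big)\Big].\tag{4.14}$$

Expand (4.6) in $\epsilon$ and take residues at infinity. Only odd powers occur, and

$$\nu=\tfrac12|q|\epsilon\,\big[1-\tfrac14v''(0)\epsilon^2+O(h^4+h^2\epsilon^2+\epsilon^4)\big].$$

By (4.1), $\frac12v''(0)=-(1+u_0+u_0^2)/(1+u_0)^3+O(h^2)$. For $b=0$ and fixed $n$ we have $\epsilon=O(h)$, and so

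$$E_n=-\frac{q^2}{(2n+1+2\gamma)^2}-\frac{1+u_0+u_0^2}{(1+u_0)^3}+O(l^{-2}).\tag{4.15}$$

The constant is approximately $-0.4907$. In [1] this shift was fitted to lie between $-0.4$ and $-0.6$.

### D. Critical conditions

Take $\epsilon=1$, $K=2$ and $0\le\gamma<1$. By (4.14),

$$\nu=c_0\,l+\frac{c_1+c_2\gamma^2}{l}+O(l^{-3}),\tag{4.16}$$

where $c_0=\sigma_0$ and $c_1+c_2\gamma^2=\sigma_1+u_1\partial_\beta\sigma_0$, all evaluated at $(1,u_0)$. The reflection formula and Stirling's formula applied to (2.2) give the phase diagram.

**Corollary.** *For $\mu_r<m/m_1\le\mu_c$ and large $L$, the number of bound states is $\lceil\nu-\gamma-\frac12\rceil+1$ if $\tau(b)<\tau(b_c)$, and $\lceil\nu-\gamma-\frac12\rceil$ otherwise. Here $\nu$ is given by (4.16), and*

$$\operatorname{sgn}(b_c)\,|qb_c|^{2\gamma}=\frac{\Gamma(1+2\gamma)}{\Gamma(1-2\gamma)}\,\frac{\cos\pi(\nu-\gamma)}{\cos\pi(\nu+\gamma)}\,\big(1+O(l^{-2})\big)\qquad(\gamma\ne0,\tfrac12),$$

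$$\ln|qb_c|=\pi\tan\pi\nu-2\gamma_C+O(l^{-2})\qquad(\gamma=0),$$

$$\frac1{|q|b_c}=\pi\cot\pi\nu+\ln|q|+2\gamma_C-1+O(l^{-2})\qquad(\gamma=\tfrac12).$$

*The remainders may depend on $b$, but their bounds are uniform in $b$ and $\gamma$.*

At leading order, the critical line in the plane of $\gamma$ and $|q|b$ thus depends on $L$ only through the fractional part of $c_0l$.

The theorem also locates the mass ratios at which the lowest levels appear. At $\epsilon=1$, near the bottom of the well,

$$\beta^2U_0=\beta^2-\beta_b^2+(1-1/u_b)(\beta x-1)^2+\dots$$

Insert this in (4.7) and use $m/m_1=2l^2/\beta^2+O(1)$. For fixed $n$, the $n$th level appears at

$$\frac m{m_1}=\frac{2l^2}{\beta_b^2}+\frac{4\sqrt{1-1/u_b}}{\beta_b^3}\,\big(n+\tfrac12\big)\,l+O(1).\tag{4.17}$$

The two coefficients are approximately $3.152$ and $3.694$. The first was predicted in [3].

The following comparison is illustrative and is not used in any proof. Reference [3] gives $c_0\approx1.099839$. A six-point quadrature done by hand gives $c_1\approx0.483$ and $c_2\approx-0.689$. The table uses the $b=0$ thresholds of [1] that lie above $\mu_r$, with $\gamma$ interpolated from the critical mass ratios listed there. At such a threshold $\nu$ should equal $n+\frac12+\gamma$.

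| $L$ | $m/m_1$ from [1] | $n+\frac12+\gamma$ | $c_0l$ | Eq. (4.16) |
|---|---|---|---|---|
| 1 | 12.917 | 1.864 | 1.650 | 1.911 |
| 2 | 37.766 | 2.888 | 2.750 | 2.901 |
| 3 | 74.823 | 3.944 | 3.849 | 3.949 |
| 4 | 124.168 | 5.014 | 4.949 | 5.016 |
| 5 | 185.829 | 6.091 | 6.049 | 6.093 |

## V. Discussion and conclusion

The energies and phase diagrams that [1] computed for five sectors with $a>0$ are now determined in every sector of large $L$, to any order in $1/L$. The quasi-classical rule of [3] is proved as the leading term, and it is extended to all $b$. Already the second term contains a contribution of the closed channels, which is absent from the adiabatic one-channel equations with or without the diagonal correction.

The result is asymptotic. The constants $L_K$ and $C_K$ have not been evaluated, so the agreement at small $L$ is an observation and not a theorem. Negative scattering length and the Efimov range $m/m_1>\mu_c$ are not treated.

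## Appendix A. The hyper-angular problem at large $L$

**Expansion of $g$.** Put $\theta=\pi/2-\alpha$ and $\Lambda=l^2\lambda$. The coefficient in the equation for $\varphi$ becomes $l^2(k^2+\tan^2\theta)-\frac14\sec^2\theta$. It has no turning point for $\operatorname{Re}k^2>0$, and $\varphi$ is the solution recessive at $\alpha=0$. The Liouville–Green expansion [11] gives

$$\varphi\propto P^{-1/2}\exp\Big(-\int_0^\theta P\Big),\qquad P\sim l\sum_jh^{2j}P_j(\theta),$$

locally uniformly in $\lambda$. The $P_j$ are even in $\theta$, with $P_0=\sqrt{k^2+\tan^2\theta}$ and $P_1(0)=(2-k^2)/8k^3$.

Thus $d\varphi/d\alpha=P(0)$ at $\alpha=\pi/2$. The point $\alpha=\omega$ corresponds to $\theta=\arcsin\beta h$, which is odd in $h$. Substitution in (1.1) gives a series in $h^2$ beginning with (4.1). Its coefficients are analytic in $\lambda$ and $\beta$, and it is uniform for $\frac12\le\beta\le1$. Since $g(-v(r))=r$ and $g_0'>0$, the function $v$ has a corresponding expansion.

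**The well $U_0$.** Put $y=\beta k$, so that $\beta\epsilon x=y-e^{-y}$. For $\epsilon>0$,

$$\frac{dU_0}{dx}=\frac{2k}{\epsilon(1+e^{-y})}\,[\Xi(y)-\epsilon^2],\qquad\Xi=\Big(1-\frac{e^{-y}}y\Big)(1+e^{-y})=1+\frac{e^{-y}}y\,(y-1-e^{-y}).$$

On $[u_0,u_b]$ the function $\Xi$ rises from $0$ to $1$. Its derivative is positive there because $1/y+1/y^2>1$. Beyond $u_b$ it exceeds $1$.

So $U_0$ has a single critical point, a non-degenerate minimum. It decreases with $\epsilon$, and at $\epsilon=1$ its minimum is $1-\beta_b^2/\beta^2$. Also $U_0(0)=1-u_0^2/\beta^2$. The stated properties of $\Pi$ follow.

**Global bounds.** Put $\kappa=\sqrt{\Lambda+L(L+1)}$. The Riccati equation for $\varphi'/\varphi$ gives $\varphi'/\varphi\ge\kappa$. Hence

$$F(\Lambda)\ge\kappa-\frac{e^{-\kappa\cos\omega}}{\sin\omega\cos\omega}.$$

For $\frac12\le\beta\le1$ there is therefore an $X$ such that $g(r^2-\frac12)\ge r$ for $r\ge X$. Equivalently, $v(r)\ge\frac12-r^2$ for $r\geq X$. Since $v$ decreases, (4.9) follows.

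For $\Lambda\ge0$ we have $(\varphi'\sin\alpha-\varphi\cos\alpha)'>0$, so $\varphi/\sin\alpha$ increases. Thus $F(\Lambda)$ decreases with $\omega$.

In particular, $m/m_1\le\mu_c$, which means $F(0)\ge0$, implies $\beta\ge u_0-O(h^2)$. At $\beta=1>\beta_b$ the preceding estimates give $F(\rho^2)\ge\rho$ for all $\rho$, and by monotonicity this persists for $\beta\geq1$. Then $G(\rho)\ge-\rho^2$ by (1.2), so $H\ge-1$ (cf. [8]).

## Appendix B. Elimination of the closed channels

We have $M(r)=M(0)-rh|c|^2$ and $g(\lambda)\,h|c|^2\le M(0)+\lambda$. The gap above $v(r)$ is at least $1-v(0)\geq\frac14$.

By analytic perturbation theory for forms [14], $v$, $\chi$ and the reduced resolvent $\mathcal R=(M-v)^{-1}Q$ are analytic in a fixed complex neighbourhood of any bounded interval of $r\ge0$. They are bounded there uniformly in $L$, also in form norm. Here $Q$ projects onto $\chi^\perp$, and scalar products are continued bilinearly from real $r$.

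Suppose $h^2D^2Y=UY$ with $U=x^2+V$. Then the bracket in (4.8) maps $\mathbf AY+\mathbf B\,hDY$ to $\mathbf r_1Y+\mathbf r_2\,hDY$, where

$$\begin{aligned}\mathbf r_1&=(M-V)\mathbf A-h^2D^2\mathbf A-2hU\,D\mathbf B-h(DU)\mathbf B,\\ \mathbf r_2&=(M-V)\mathbf B-2hD\mathbf A-h^2D^2\mathbf B .\end{aligned}$$

**The recursion.** Take $\mathbf A=\sum h^{2j}\mathbf A_j$, $\mathbf B=\sum h^{2j+1}\mathbf B_j$ and $V=\sum h^{2j}V_j$, summed over $0\le j\le J$. Start from $\mathbf A_0=\chi$ and $V_0=v$, and require $\mathbf B_j\perp\chi$.

At order $h^{2j}$, the $\chi$-component of $\mathbf r_1=0$ fixes $V_j$, and the $Q$-component fixes $Q\mathbf A_j$. At order $h^{2j+1}$, the $\chi$-component of $\mathbf r_2=0$ reads

$$2D\langle\chi,\mathbf A_j\rangle=2\langle D\chi,Q\mathbf A_j\rangle-\langle\chi,D^2\mathbf B_{j-1}\rangle,\tag{B1}$$

and the $Q$-component fixes $\mathbf B_j$.

Since $D\chi=O(x)$, induction shows that $\mathbf B_j=O(x)$. For $j\geq1$ it also shows that $\mathbf A_j=O(x)$, and that $V_j$ and the right side of (B1) are $O(x^2)$. So (B1) has an analytic solution $\langle\chi,\mathbf A_j\rangle=O(x^2)$. All corrections vanish at $\epsilon=0$.

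The remainders are $\mathbf r_i=O(\varkappa x)$, with $\langle\chi,\mathbf r_i\rangle=O(\varkappa x^2)$.

**The linear term.** The part of the remainder linear in $x$ must be removed, since it need not be square integrable when $b\ne0$. Add $x\mathbf a$ to $\mathbf A$ and $x\mathbf b$ to $\mathbf B$, where $\mathbf a,\mathbf b\perp\chi$ solve

$$(M-v-h^2)\mathbf a-2h\,v(0)\,\mathbf b=-Q\mathbf r_1/x,\qquad(M-v-h^2)\mathbf b-2h\,\mathbf a=-Q\mathbf r_2/x .$$

Because of the gap, a Neumann series gives an analytic solution of size $O(\varkappa)$. The new remainders are $O(\varkappa x^2)$.

They stay of this size if $U$ is changed by an analytic function that is $O(\varkappa x^2)$. This gives (b), once $Y$ is constructed in Appendix C. Property (c) follows from the orders of vanishing above and from $\chi-e=O(x)$.

**The coefficients.** Rescale $\Phi_{l^2\lambda}$ to $\Phi(\lambda)$ so that (1.1) holds with $g$ in place of $F$. At $\lambda=-v(r)$ we have $\chi=\Phi/\sqrt{g'}$. Differentiating (1.1) and (1.2) in $\lambda$ gives

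$$\langle\Phi^{(i)},\Phi^{(j)}\rangle=\frac{i!\,j!\,g^{(i+j+1)}}{(i+j+1)!},\qquad\mathcal R\,\Phi^{(j)}=-\frac1{j+1}\,Q\Big[\Phi^{(j+1)}-\frac{g^{(j+1)}}{g'}\,\Phi'\Big].$$

The recursion therefore stays in the span of the $\Phi^{(j)}$, and every $V_j$ is determined by $g$ alone. By Appendix A, $U$ has an expansion in $h^2$ whose coefficients are analytic in $x$, $\epsilon$ and $\beta$.

In particular, $\mathbf B_0=2\mathcal RD\chi$, and

$$V_1=\|D\chi\|^2+4(x^2+v)\langle D\chi,\mathcal RD\chi\rangle .$$

Let $S_g$ be the expression $S$ of (4.2) with $g$ in place of $g_0$. Then

$$D\chi=g\,g'^{-3/2}Q\Phi',\qquad\|Q\Phi'\|^2=g'S_g/6,\qquad\langle Q\Phi',\mathcal R\Phi'\rangle=-g'S_g'/24 .$$

Also $x^2+v=U_0+h^2g_1/g_0'+O(h^4)$. Together these give $U=U_0+h^2U_1+O(h^4)$, with $U_1$ as in (4.2).

## Appendix C. Transformation to the Whittaker equation

Let $I=[0,X+2]$. For $U$ analytic near $I$, we seek a number $\sigma$ and an analytic function $\phi$ such that

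$$(1+D\phi)^2p(z)=U(x),\qquad z=xe^\phi,\qquad p(z)=z^2-2\sigma z+U(0).\tag{C1}$$

The solution must be uniform when the two zeros of $U$ merge with each other or with the origin.

**Existence on $\Pi$.** Let $U=U_0$. For $\epsilon=0$ take $\sigma=0$ and $z=x$.

For $\epsilon>0$ take $\sigma=\sigma_0$ from (4.7). The integrals of $\sqrt{-U_0}\,dx/x$ and of $\sqrt{-p}\,dz/z$ between their respective zeros are then equal. Hence the conditions $z(x_\pm)=z_\pm$ and $\sqrt{|p|}\,dz/z=\sqrt{|U_0|}\,dx/x$ define an increasing map with $z(0)=0$.

At $x_\pm>0$ the functions $U_0$ and $p$ have zeros of equal order. At the origin, $U_0/x^2$ and $p/z^2$ have either simple poles, or double poles with equal leading coefficients. In each case local integration shows that $z$ is analytic with $z'>0$. This real increasing solution is unique.

**Perturbation.** Choose a neighbourhood $\Omega$ of $I$ whose image under $z$ is a thin convex neighbourhood of $z(I)$. Subtract the two sides of (C1) and divide by $x$. The result is an analytic map of $(\sigma,\phi,U)$, where $\phi'$, $U$ and the value of the map are bounded analytic functions on $\Omega$.

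Its derivative in the direction $(\dot\sigma,\dot\phi)$ is a non-vanishing factor times

$$2p\,\frac{d\dot\phi}{dz}+p'\dot\phi-2\dot\sigma .$$

For a given right side $w$, the only solution analytic at $z_+$ is

$$\dot\phi=\frac1{2\sqrt p}\int_{z_+}^z\frac{w+2\dot\sigma}{\sqrt p}\,dz .$$

It is analytic at $z_-$ for exactly one value of $\dot\sigma$, the one that makes the integral from $z_+$ to $z_-$ vanish. For a double zero this value is $-w(z_+)/2$. Since $p\neq0$ near the boundary, $d\dot\phi/dz$ is bounded. The derivative is thus an isomorphism.

The implicit function theorem now gives a solution $(\sigma,\phi)=\mathcal L(U)$ that is analytic in $U$ near each $U_0$. By uniqueness these local solutions agree, and by compactness of $\Pi$ the bounds are uniform. Integrating $\sqrt p\,dz/z=\sqrt U\,dx/x$ around the zeros and the origin, and taking the residue at $z=\infty$, gives

$$\sigma=-\frac1{2\pi i}\oint\sqrt U\,\frac{dx}x .\tag{C2}$$

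**Higher orders.** If $U(0)=h^2\gamma^2$, the function $Y$ of Step 2 satisfies $h^2D^2Y=\tilde UY$ with

$$\tilde U=(1+D\phi)^2p(z)-\tfrac12h^2\mathcal S[\phi],\qquad\mathcal S[\phi]=\frac{D^3\phi}{1+D\phi}-\frac32\Big(\frac{D^2\phi}{1+D\phi}\Big)^2=O(x).\tag{C3}$$

Take $U$ from Appendix B. Start from $\mathcal L(U)$ and apply $J$ times the iteration

$$(\sigma,\phi)\mapsto\mathcal L\big(U+\tfrac12h^2\mathcal S[\phi]\big),$$

on successively thinner neighbourhoods of $I$. By Cauchy's estimates each step gains a factor $h^2$. At $\epsilon=0$ every iterate is $(0,0)$, so each error also carries a factor $\epsilon$. Thus $\tilde U-U=O(\epsilon\varkappa x)$.

A final change of $\sigma$ by $O(\epsilon\varkappa)$ removes the term linear in $x$, leaving $\tilde U-U=O(\varkappa x^2)$. This proves (a) and completes (b). Analyticity of $\mathcal L$ and the expansion of $U$ give the expansions in (d).

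It remains to identify $\sigma_1$. By (C2),

$$\sigma_1=-\frac1{2\pi i}\oint\frac{2U_1+\mathcal S[\phi]}{4\sqrt{U_0}}\,\frac{dx}x ,$$

where $\phi$ is the leading-order solution. Now $\mathcal S$ is the Schwarzian derivative of $\ln z$ with respect to $\ln x$. Apply the chain rule for Schwarzian derivatives to $\int\sqrt{U_0}\,dx/x=\int\sqrt p\,dz/z$. It gives

$$\oint\frac{\mathcal S}{4\sqrt{U_0}}\frac{dx}x=\oint\Big[\frac{D^2U_0}{8U_0^{3/2}}-\frac{5(DU_0)^2}{32U_0^{5/2}}\Big]\frac{dx}x-(\text{the same integral for }p).$$

The integral for $p$ vanishes, because its integrand is $O(z^{-2})$ at infinity. Integration by parts reduces the other integrand to Dunham's form [15], $D^2U_0/(48U_0^{3/2})$. This is (4.6).
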